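\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\nn}{\mathsf n}
\newcommand{\idty}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hch}{H^{\mathrm{ch}}}
\newcommand{\Hcr}{H^{\mathrm{cr}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

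\title[On Localized Eigenstates]{On a Regime of Localized Eigenstates \\ for Anharmonic Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit finite-range systems of interacting quantum oscillators, in any fixed dimension, for which all eigenstates up to a positive energy density are localized in configuration space. The systems are translation invariant in the bulk. Localization needs only a generic value of one parameter, and it survives all bounded local perturbations of small, volume independent size. For a nearest neighbor chain with arbitrarily weak anharmonicity, each of these eigenstates occupies one of exponentially many wells. The well is conserved for all times and is visible in single-site observables, so eigenstate thermalization fails. For an elastic crystal with two incompatible phases we characterize the energy density at which the phase stops being conserved. For lattices of oscillators, this answers a question of Yin, Nandkishore and Lucas, who proved localization of this type on expander graphs and asked for it in fixed dimension.
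\end{abstract}

\maketitle

\section{Introduction}

Disordered harmonic lattices are among the few many-body systems for which localization can be proved in every dimension \cite{NSS}. Abdul-Rahman, Sims and Stolz \cite{ARSS} showed that this remains true when only part of the one-particle spectrum is localized: exciting only the localized modes produces a subspace, containing states of positive energy density, on which the dynamics is localized for all times. Their regime of localized excitations rests on the reduction to free bosons, and it is not an energy window. What one would like to have is an interacting system in which \emph{every} eigenstate below a positive energy density is localized, in a way which is stable under perturbations. Such a situation is called a many-body mobility edge.

For interacting systems on $\Z^\nu$ the known results are of a different kind. Localization in the random XXZ chain is proved in energy windows which do not grow with the system, see \cite{BW,EKS,EK}. The proof of many-body localization (MBL) at all energies in \cite{Imbrie} and its recent successors \cite{LLA1,LLA2} are one-dimensional and assume limited level attraction, while \cite{DGHP} proves subdiffusion without this assumption. We refer to \cite{Huv} for a survey. There are also well-known heuristic arguments against MBL in dimension $\nu\ge2$ \cite{DH} and against many-body mobility edges in any finite dimension \cite{DHMS}.

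A stable energy window of positive density was obtained by Yin, Nandkishore and Lucas \cite{YNL}, following earlier work on mean field glasses such as \cite{BLPS}. Their Hamiltonians come from good error correcting codes. The low-energy configurations split into exponentially many wells, separated by barriers proportional to the volume, and each low-energy eigenstate lives in one well. These models need expander graphs, because in a spin system on $\Z^\nu$ a droplet of one well inside another costs only surface energy. It is posed as an open problem in \cite{YNL} to construct a model with provable MBL in a fixed dimension, or to show that there is none. Heuristic proposals with subextensive barriers are made in \cite{SHN}, and an eigenstate transition of similar type in mean field models is discussed in \cite{SADH}.

Our goal is to show that localization in the sense of \cite{YNL} does occur in every fixed dimension if the spins are replaced by oscillators. We study two models. The first is the chain
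\[
\sum_{x=1}^L\Big(p_x^2+(q_x-3q_{x-1})^2+\lambda(1-\cos 2\pi q_x)\Big),\qquad \lambda>0,
\]
for which we obtain exponentially many wells, as in \cite{YNL}, for every $\lambda>0$. In addition, the well can be read off locally, which gives an extensive amount of permanent local memory. The second is a crystal in dimension $\nu\ge2$ with two possible lattice constants. It has only two wells, but here we can prove a sharp threshold in the energy density. In both cases we allow arbitrary bounded few-body perturbations, with no symmetry or smoothness. To our knowledge these are the first finite-range models in finite dimension for which stable localization of all eigenstates up to a positive energy density is proved unconditionally.

The droplet argument fails for these models because different wells correspond to displacements which differ by amounts growing with the system size. A droplet therefore cannot be fitted into its surroundings at the cost of a surface term. The ingredients of this mechanism are known. The quadratic form of the chain is the clockwork of \cite{KR}, and its soft mode is a boundary mode of the kind studied in \cite{KL}. The same form describes phase fluctuations in chains with an exponential symmetry \cite{SYHM}, where a glassy phase protected by that symmetry was recently proposed \cite{HHL}. That incompatible phases of a solid are separated by a volume barrier is known in elasticity \cite{BJ,CM} and from elastic Ising models \cite{FDG}. We follow \cite{YNL} in comparing tunneling with the detuning of levels in different wells, an idea which for one particle goes back at least to \cite{JMS}. What we add is an extensive quantum barrier for the chain, and a tunneling estimate which beats the many-body level spacing even if the perturbation moves oscillators by arbitrarily large distances.

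Section~\ref{sec:models} introduces the models and their order parameters. Section~\ref{sec:prelim} contains a general criterion which derives localization from an extensive barrier. The main results are stated and proved in Sections~\ref{sec:chain}, \ref{sec:memory} and \ref{sec:crystal}. They concern localization of the eigenstates of the chain, local memory and the failure of eigenstate thermalization, and the threshold for the crystal. Two appendices supply the energy estimates behind the barriers.

We should be clear about what is not proved. As in \cite{YNL}, the localization takes place in configuration space. We neither prove nor expect that the vibrations inside a well are localized, so we obtain no area law and no zero-velocity Lieb-Robinson bound for general observables. The unbounded range of the oscillators is essential. In the crystal the displacements are of the order of the side length. In the chain they are exponentially large, and the entropy of the wells is carried by the soft mode. Unbounded perturbations, such as an added pinning $\sum_x q_x^2$ or a change of the integer ratio $3$, are not covered. For spin systems the problem of \cite{YNL} remains open.

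\section{Anharmonic oscillator systems}\label{sec:models}

\subsection{Models and assumptions}

Let $\Lambda$ be a finite set of $N$ sites. Each site carries an oscillator with Hilbert space $L^2(\R^\nu)$, and $-\Delta=\sum_xp_x^2$ is the kinetic energy. Hamiltonians are defined as form sums. We write $\chi\{\cdots\}$ for multiplication by an indicator function and $\tau_t(A)=e^{itH}Ae^{-itH}$ for the Heisenberg evolution.

For the \emph{chain} we take $\nu=1$, $\Lambda=\{1,\dots,L\}$, $q_0=0$ and $\lambda>0$, and set
\begin{equation}\label{chain}
\Hch=-\Delta+U,\qquad U=S+\lambda\sum_{x=1}^L(1-\cos2\pi q_x),\qquad S=\sum_{x=1}^L\xi_x^2,
\end{equation}
where $\xi_x=q_x-3q_{x-1}$. Since $S=3\sum_x(q_x-q_{x-1})^2+4\sum_xq_x^2-6q_L^2$, the harmonic part is an ordinary pinned chain in the bulk. The right end is free, in the sense that nothing is added there to the bond terms $\xi_x^2$. Thus the configuration $q_x=3^x$, $x\ge1$, stretches only the first bond. We denote the ground state energy of $\Hch$ by $E_0$.

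For the \emph{crystal} we take $\nu\ge2$, $\Lambda=\{0,\dots,L\}^\nu$ and $a>0$, and call the displacements $u_x\in\R^\nu$. Cut each unit cube into the $\nu!$ simplices spanned by monotone lattice paths, and let $\bar u$ be the piecewise affine interpolation of $u$. We set
\begin{equation}\label{crystal}
\Hcr=-\Delta+U,\qquad U=\int_{[0,L]^\nu}\dist\big(\nabla\bar u,\{a\idty,-a\idty\}\big)^2\,dz+|u_0|^2 .
\end{equation}
Here $\idty$ is the identity matrix and distances are taken in the Hilbert-Schmidt norm. The integral is a translation invariant sum of interactions within unit cubes. It vanishes for a uniform expansion and for a uniform contraction. The last term pins one corner. For this model $S$ denotes the sum of $|u_x-u_y|^2$ over all nearest neighbor bonds. It is comparable to $\int|\nabla\bar u|^2$, with constants depending only on $\nu$.

Both models will be perturbed. For $r\in\N$ and $\delta\ge0$, an \emph{$(r,\delta)$-perturbation} is a sum
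\begin{equation}\label{pert}
V=\sum_{X\subset\Lambda,\ 1\le|X|\le r}V_X,\qquad \max_{x\in\Lambda}\sum_{X\ni x}\|V_X\|\le\delta,
\end{equation}
where $V_X$ is any bounded self-adjoint operator acting on the oscillators in $X$. In particular $\sum_X\|V_X\|\le\delta N$. This includes every realization of a weak bounded random potential. The sites of $X$ need not be close to each other. Laying the chain along a path which fills a box, we can therefore also regard it as a nearest neighbor model in any dimension, with arbitrary small bounded couplings on the remaining bonds.

\subsection{Order parameters and wells}

For the chain let
\begin{equation}\label{theta}
\theta_x=3^{-x}q_x=\sum_{y\le x}3^{-y}\xi_y,\qquad \theta=\theta_L .
\end{equation}
By Cauchy-Schwarz, $\theta^2\le S$. Given $\kappa\in[\frac12,1)$, put $k=\lfloor\kappa L\rfloor$ and define the \emph{label}
\begin{equation}\label{label}
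\nn=\text{the integer nearest to }3^k\theta .
\end{equation}
The sets $\{\nn=n\}$ are the wells. At the border between two wells, $3^x\theta$ is a half-integer for all $x\ge k$. Since $q_x$ stays close to $3^x\theta$, the oscillators to the right of $k$ then sit on the maxima of the cosine potential. This is the origin of the extensive barrier.

For the crystal let
\begin{equation}\label{defM}
M=\frac1\Gamma\sum_{x\in\Lambda}\Big(x_1-\frac L2\Big)u_{x,1},\qquad \Gamma=\sum_{x\in\Lambda}\Big(x_1-\frac L2\Big)^2=\frac{NL(L+2)}{12}.
\end{equation}
This is an average strain, with $M=\pm a$ for $u_x=\pm ax$. Let $E_L(m)$ be the ground state energy of $-\Delta_\perp+U$ on the hyperplane $\{M=m\}$, where $\Delta_\perp$ is the Laplacian of the hyperplane. Choose a maximizer $m_L$ of $E_L$ on $[-a,a]$ and define
\begin{equation}\label{epsc}
\eps_c=\liminf_{L\to\infty}E_L(m_L)/N .
\end{equation}
The wells are the half-spaces $\{M>m_L\}$ and $\{M<m_L\}$. By Lemma~\ref{lem:rigid} below, there are constants $c_\nu,C_\nu>0$, depending only on $\nu$, with
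\begin{equation}\label{epscbounds}
E_L(\pm a)\le C_\nu N,\qquad c_\nu a^2\le\eps_c\le C_\nu(1+a^2).
\end{equation}
For large $a$, the energy density $\eps_c$ thus lies well above the bottom of both wells.

The Hamiltonians to which our results refer are
\begin{equation}\label{full}
H=\Hch+V+s\theta\qquad\text{and}\qquad H=\Hcr+V+sM,\qquad s\in[0,1].
\end{equation}
For the chain, the last term is an exponentially small force on the last oscillator. For the crystal it is a stress of order $1/N$. Its only purpose is to remove accidental resonances. Some values of $s$ have to be excluded: for $V=0$ and $s=0$ there is a basis of even and odd eigenfunctions, and these have equal weight in wells which are mirror images.

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori bounds}

To treat both models at once, let $U\ge0$ and $\Theta$ be continuous real functions of the positions, let $V=\sum_XV_X$ with bounded self-adjoint $V_X$ acting on $X$, and put
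\[
H(s)=-\Delta+U+V+s\Theta,\qquad s\in[0,1].
\]
We fix an energy $E$ and assume that for some $K\ge1$
\begin{itemize}
\item[(A1)] $\int e^{-U/2}\,dq\le e^{KN}$, \ $\sum_X\|V_X\|\le KN$, \ $\Theta^2\le K(U+1)$ \ and \ $|E|\le KN$.
\end{itemize}
In this section, constants $C$ and $C_i$ depend only on $K$. Let $\Q$ be the form domain of $-\Delta+U$, with norm $\|f\|_\Q^2=\|\nabla f\|^2+\langle f,(U+N)f\rangle$. For $f,g\in\Q$, the symbol $\langle g,H(s)f\rangle$ denotes the form. As $|\Theta|\le(U+1+K)/2$, we have, with $C_1=2K+1$,
\begin{equation}\label{coercive}
\tfrac12\|f\|_\Q^2\le\langle f,(H(s)+C_1N)f\rangle\le C\|f\|_\Q^2 .
\end{equation}
Moreover $H(s)\ge-\Delta+U/2-C_1N$. The Golden-Thompson-Symanzik inequality \cite[Section 9]{Simon} gives $\tr e^{\Delta-U/2}\le(4\pi)^{-\nu N/2}\int e^{-U/2}dq\le e^{KN}$. Hence $H(s)$ has compact resolvent and
\begin{equation}\label{count}
\tr\chi_{(-\infty,E+N]}(H(s))\le e^{C_2N}.
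\end{equation}

\subsection{Localization from an extensive barrier}

Let $\Phi$ be a real Lipschitz function of the positions. We think of $\{|\Phi|\le1\}$ as a barrier between two wells, and make three more assumptions, for some $\eta\in(0,1]$ and all $s\in[0,1]$.
\begin{itemize}
\item[(A2)] $N|\nabla\Phi|^2\le\eta$. For each $X$ with $V_X\ne0$ there is a real measurable function $\Phi_X$, independent of the positions in $X$, such that
\[
N|\Phi-\Phi_X|\le K,\qquad\sum_X\|V_X\|\,N^2|\Phi-\Phi_X|^2\le\eta\,(U+N).
\]
\item[(A3)] If $f\in\Q$ is normalized and vanishes outside $\{|\Phi|\le1\}$, then $\langle f,H(s)f\rangle\ge E+N/K$.
\item[(A4)] There is $c\in\R$, independent of $s$, with the following property for both signs. If $f\in\Q$ is normalized, vanishes outside $\{\pm\Phi>\frac14\}$ and has $\langle f,H(s)f\rangle\le E+N$, then $\pm(\langle f,\Theta f\rangle-c)\ge e^{-KN}$.
\end{itemize}
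Assumption (A2) says that no small group of oscillators can change $\Phi$ by much, and that at moderate potential energy it can hardly change it at all. It takes the place of any regularity of the $V_X$.

\begin{proposition}[Localization From an Extensive Barrier]\label{prop:barrier}
For all $K\ge1$ and $A>0$ there are $\eta>0$ and $N_0$ such that the following holds if $N\ge N_0$ and \emph{(A1)--(A4)} are satisfied. There is a set $\ZZ\subset[0,1]$ of measure at most $e^{-AN}$ such that, for $s\notin\ZZ$, every normalized eigenvector $\psi$ of $H(s)$ with eigenvalue at most $E$ obeys
\begin{equation}\label{oneside}
\min\Big\{\|\chi\{\Phi\le\tfrac12\}\psi\|,\ \|\chi\{\Phi\ge-\tfrac12\}\psi\|\Big\}\le e^{-AN}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha\ge1$ be a large number, to be fixed at the end in terms of $K$ and $A$. Constants $C_\alpha$ depend on $K$ and $\alpha$. Let $H(s)\psi=E'\psi$ with $\|\psi\|=1$ and $E'\le E$. By \eqref{coercive}, $\|\psi\|_\Q^2\le CN$.

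\emph{Step 1: Decay under the barrier.} We use Agmon's method \cite{Agmon} with
\[
\varphi=\alpha N(1-|\Phi|)_+,\qquad F=e^\varphi,\qquad G=F-1 .
\]
The function $G$ is bounded and Lipschitz, and it vanishes outside $\{|\Phi|\le1\}$. Testing the eigenvalue equation with $G^2\psi$ gives
\begin{equation}\label{IMS}
\langle G\psi,(H(s)-E')G\psi\rangle=\|\psi\nabla G\|^2-\RE\langle G\psi,[F,V]\psi\rangle .
\end{equation}
By (A3), $N\|G\psi\|^2$ is at most $K$ times the left hand side. Together with \eqref{coercive} this shows that the left hand side is at least $C^{-1}\|G\psi\|_\Q^2$. By (A2), $\|\psi\nabla G\|^2\le\alpha^2\eta N\|F\psi\|^2$.

For the commutator put $\varphi_X=\alpha N(1-|\Phi_X|)_+$ and $\zeta_X=\varphi-\varphi_X$. Then $|\zeta_X|\le\alpha N|\Phi-\Phi_X|\le\alpha K$. Since $e^{\varphi_X}$ commutes with $V_X$,
\[
[F,V_X]=\big(e^{\zeta_X}V_Xe^{-\zeta_X}-V_X\big)F=\Big((e^{\zeta_X}-1)V_Xe^{-\zeta_X}+V_X(e^{-\zeta_X}-1)\Big)F .
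\]
Using $0\le G\le F$ and $|e^{\pm\zeta_X}-1|\le e^{\alpha K}|\zeta_X|$, we find
\[
|\langle G\psi,[F,V_X]\psi\rangle|\le2e^{2\alpha K}\|V_X\|\,\|\zeta_XF\psi\|\,\|F\psi\| .
\]
We sum over $X$ and apply Cauchy-Schwarz, (A1) and (A2):
\[
|\langle G\psi,[F,V]\psi\rangle|\le C_\alpha\sqrt{N}\,\|F\psi\|\,\big(\eta\langle F\psi,(U+N)F\psi\rangle\big)^{1/2}\le C_\alpha\sqrt\eta\,\langle F\psi,(U+N)F\psi\rangle .
\]
As $F\psi=G\psi+\psi$, identity \eqref{IMS} now yields $\|G\psi\|_\Q^2\le C_\alpha\sqrt\eta\,(\|G\psi\|_\Q^2+N)$. We choose $\eta$ so small that this implies $\|G\psi\|_\Q^2\le N$.

On $\Sigma=\{|\Phi|\le\frac34\}$ we have, for large $N$, $G\ge F/2\ge e^{\alpha N/4}/2$ and $|\nabla G|\le2\alpha\sqrt N\,G$. Writing $\nabla\psi=G^{-1}(\nabla(G\psi)-\psi\nabla G)$ there, we conclude that for large $N$
\begin{equation}\label{decay}
\|\chi_\Sigma\psi\|+\|\chi_\Sigma\nabla\psi\|\le e^{-\alpha N/5}.
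\end{equation}

\emph{Step 2: Comparison with the two wells.} Let $\Q_\pm$ consist of the $f\in\Q$ which vanish outside the open set $\{\pm\Phi>\frac14\}$. The restriction of the form of $H(s)$ to $\Q_\pm$ defines a self-adjoint operator $H_\pm(s)$ with compact resolvent in $L^2(\{\pm\Phi>\frac14\})$. Let $\omega:\R\to[0,1]$ be $0$ on $(-\infty,\frac13]$, $1$ on $[\frac12,\infty)$ and linear in between. Put $\omega_\pm=\omega(\pm\Phi)$ and $f_\pm=\omega_\pm\psi\in\Q_\pm$. For $g\in\Q_\pm$, testing the eigenvalue equation with $\omega_\pm g$ gives
\[
\langle g,(H(s)-E')f_\pm\rangle=\langle\nabla g,\psi\nabla\omega_\pm\rangle-\langle g\nabla\omega_\pm,\nabla\psi\rangle+\langle g,[V,\omega_\pm]\psi\rangle .
\]
Here $|\nabla\omega_\pm|\le6\chi_\Sigma$. In $[V_X,\omega_\pm]$ we may replace $\omega_\pm$ by $\omega_\pm-\omega(\pm\Phi_X)$. If $N\ge8K$, this difference vanishes outside $\{|\Phi_X|\le\frac58\}$. The indicator of that set commutes with $V_X$ and is bounded by $\chi_\Sigma$. Hence $\|[V_X,\omega_\pm]\psi\|\le2\|V_X\|\,\|\chi_\Sigma\psi\|$, and \eqref{decay} implies
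\begin{equation}\label{quasimode}
|\langle g,(H(s)-E')f_\pm\rangle|\le CNe^{-\alpha N/5}\|g\|_\Q .
\end{equation}
Let $\beta_N=e^{-\alpha N/10}$ and suppose that $\dist(E',\spec H_\pm(s))\ge\beta_N$. Take $g=(H_\pm(s)-E')^{-1}f_\pm$. The left hand side of \eqref{quasimode} is then $\|f_\pm\|^2$, while \eqref{coercive} gives $\|g\|_\Q^2\le CN\beta_N^{-2}\|f_\pm\|^2$. Therefore
\begin{equation}\label{smallside}
\|f_\pm\|\le CN^{3/2}e^{-\alpha N/10}\qquad\text{if}\quad\dist(E',\spec H_\pm(s))\ge\beta_N .
\end{equation}

\emph{Step 3: Detuning.} The operators $H_\pm(s)$ form self-adjoint holomorphic families of type (B) with compact resolvent. Their eigenvalues can thus be labeled as real analytic functions $e_j^\pm(s)$ on $[0,1]$, with derivative $\langle f,\Theta f\rangle$ for a corresponding normalized eigenvector $f$, see \cite[Sections VII.3.5 and VII.4]{Kato}. By (A1) and \eqref{coercive}, $|(e_j^\pm)'|\le C(e_j^\pm+C_1N)^{1/2}$.

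Call a branch \emph{low} if it is at most $E+1$ for some $s$. By the bound on the derivative, a low branch stays below $E+C\sqrt N\le E+N$ on all of $[0,1]$. By \eqref{count} and the min-max principle there are at most $e^{C_2N}$ low branches of each sign. By (A4), any two low branches of opposite sign satisfy $(e_i^+-e_j^-)'\ge2e^{-KN}$. Let $\ZZ$ be the set of $s$ at which two such branches are within $2\beta_N$ of each other. Its measure is at most $2\beta_Ne^{(2C_2+K)N}$.

If $s\notin\ZZ$, then $E'$ has distance at least $\beta_N$ from one of the two spectra, and \eqref{smallside} applies for that sign. Since $\chi\{\pm\Phi\ge-\frac12\}\le\omega_\pm+\chi_\Sigma$, the claim follows from \eqref{decay} and \eqref{smallside} if we take $\alpha=10(2C_2+K+A+1)$ and $N$ large.
\end{proof}

\section{Localization of the eigenstates of the chain}\label{sec:chain}

Our first main result shows that, on an energy window of positive density, every function of the label is an integral of motion up to an exponentially small error. Let $H=\Hch+V+s\theta$ and
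\begin{equation}\label{defg}
P=\chi_{(-\infty,E_0+\eps L]}(H),\qquad g_\lambda=\min\{\lambda,10^{-3}\}/250 .
\end{equation}

\begin{thm}[Eigenstate Localization at Positive Energy Density]\label{thm:chain}
Let $\lambda>0$, $r\in\N$, $\kappa\in[\frac12,1)$, $\eps>0$ and $\delta\ge0$ satisfy
\begin{equation}\label{smallness}
\eps+\delta<g_\lambda(1-\kappa).
\end{equation}
There are $\mu>0$ and $L_0$ such that for every $L\ge L_0$ and every $(r,\delta)$-perturbation $V$ there is a set $\ZZ\subset[0,1]$ of measure at most $e^{-L}$ with the following property. Let $s\notin\ZZ$ and let $\{\psi_j\}$ be any orthonormal basis of $\Ran P$ consisting of eigenvectors of $H$. Then there are integers $n_j$ such that for every bounded $F:\Z\to\C$
\begin{equation}\label{main}
\Big\|F(\nn)P-\sum_jF(n_j)|\psi_j\rangle\langle\psi_j|\Big\|\le e^{-\mu L}\|F\|_\infty .
\end{equation}
In particular,
\begin{equation}\label{conseq}
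\|\chi\{\nn\ne n_j\}\psi_j\|\le e^{-\mu L},\qquad\sup_{t\in\R}\big\|\big(\tau_t(F(\nn))-F(\nn)\big)P\big\|\le2e^{-\mu L}\|F\|_\infty .
\end{equation}
\end{thm}

The first bound in \eqref{conseq} is the analogue of the main theorem of \cite{YNL}. We will see in Theorem~\ref{thm:ETH} that exponentially many labels occur. For a given sequence of perturbations $V_L$, the Borel-Cantelli lemma shows that almost every $s$ is admissible for all large $L$. The fraction $\kappa$ of frozen ternary digits of $\theta$ can be taken close to one if $\eps$ and $\delta$ are small. We have not tried to optimize $g_\lambda$.

The rest of this section contains the proof. Constants may depend on $\lambda,r,\kappa,\eps,\delta$, and $L$ is large. Fix $\beta\in(0,\frac18)$ with $\eps+\delta<g_\lambda(1-\kappa-3\beta)$ and set
\[
m=\lceil\beta L\rceil,\qquad\ell=L-k-3m-2,\qquad\gamma=3^{3m-L}=3^{-(k+\ell+2)} .
\]
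The borders of the wells are the \emph{cuts} $c\in3^{-k}(\Z+\frac12)$. For a cut $c$ let
\[
J_c=\{\theta\in\R:\ |\theta-c|\le2\gamma,\ |\theta|\le3^m\}.
\]

Let $h$ be the tridiagonal $(L-1)\times(L-1)$ matrix with $10$ on the diagonal and $-3$ next to it, so that $4\le h\le16$. For $b\in\R^{L-1}$ let $\EE(b)$ be the ground state energy of
\begin{equation}\label{fiber}
-\Delta_v+v\cdot hv+\lambda\sum_{x=1}^{L-1}\big(1-\cos2\pi(v_x+b_x)\big)\qquad\text{in }L^2(\R^{L-1}),
\end{equation}
and let $e_*=\EE(0)$. Clearly $0\le e_*\le CL$. In Appendix~\ref{app:phase} we show that
\begin{equation}\label{phasecost}
\EE(b)\ge e_*+g_\lambda\,\big|\{x:\cos2\pi b_x\le0\}\big| .
\end{equation}

\begin{lem}[Barriers and a Trial State]\label{lem:barrier}
For every cut $c$,
\begin{equation}\label{BO}
\Hch\ge e_*+g_\lambda\ell\,\chi\{\theta\in J_c\}.
\end{equation}
There is a normalized $\phi$, supported in $\{|q_L|\le1\}$, with
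\begin{equation}\label{trial}
\langle\phi,\Hch\phi\rangle\le e_*+C,\qquad\|(\Hch-e_*)\phi\|\le C\sqrt L .
\end{equation}
In particular $e_*\le E_0\le e_*+C$.
\end{lem}

\begin{proof}
For fixed $q_L$, the minimizer of $S$ solves $10b_x=3b_{x-1}+3b_{x+1}$ with $b_0=0$ and $b_L=q_L$. Thus
\[
b_x=\theta\,\frac{3^x-3^{-x}}{1-9^{-L}},\qquad|b_x-3^x\theta|\le3^{-x}|\theta| .
\]
Writing $q_x=b_x+v_x$ for $x<L$, we have $S=S(b)+v\cdot hv$. We drop $p_L^2$, $S(b)$ and the potential at the site $L$, all of which are non-negative. This gives $\Hch\ge\EE(b)$, where the right hand side is a function of $\theta$.

Let $\theta\in J_c$ and $k\le x<k+\ell$. Then $3^xc\in\Z+\frac12$, and since $m\le k-2$,
\[
|b_x-3^xc|\le3^{m-k}+2\gamma\,3^{k+\ell-1}\le\tfrac19+\tfrac2{27}<\tfrac14 .
\]
So $\cos2\pi b_x\le0$ at these $\ell$ sites, and \eqref{BO} follows from \eqref{phasecost}.

Let $\phi=f_0(q_1,\dots,q_{L-1})f_1(q_L)$, where $f_0$ is the normalized ground state of \eqref{fiber} for $b=0$ and $f_1\in C_c^\infty(-1,1)$ is a fixed even normalized function. Then
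\[
(\Hch-e_*)\phi=\big(p_L^2+q_L^2-6q_Lq_{L-1}+\lambda(1-\cos2\pi q_L)\big)\phi .
\]
The mixed term has expectation zero, and $4\|q_{L-1}f_0\|^2\le e_*\le CL$. This proves \eqref{trial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We apply Proposition~\ref{prop:barrier} to each cut, with $N=L$, $\Theta=\theta$ and $E=E_0+\eps L$. The map $q\mapsto\xi$ has determinant one, so $\int e^{-U/2}dq\le(2\pi)^{L/2}$ and (A1) holds.

A perturbation can change $q_L$ at will, so $\Phi$ cannot simply be a function of $\theta$. Instead we let the last $m$ oscillators vote. Let $I=\{L-m+1,\dots,L\}$, let $T(y)=\max\{-2,\min\{y,2\}\}$, and for a cut $c$ put
\[
\Phi_c=\frac1m\sum_{x\in I}T\Big(\frac{\theta_x-c}\gamma\Big).
\]
By \eqref{theta} and Cauchy-Schwarz, $|\theta_x-\theta_y|\le3^{m-L}S^{1/2}=\gamma\,9^{-m}S^{1/2}$ for $x,y\in I$. In particular
\begin{equation}\label{vote}
\big|\Phi_c-T((\theta-c)/\gamma)\big|\le9^{-m}S^{1/2}.
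\end{equation}
On the set $\G=\{S\le9^m\}$ the right hand side is at most $3^{-m}$, and $|\theta|\le3^m$.

\emph{Verification of (A2).} We have $|\nabla\Phi_c|^2\le9^{-2m}$. Given $X$, pick $y\in I\setminus X$, and let $\Phi_X$ arise from $\Phi_c$ by replacing $\theta_x$ with $\theta_y$ for all $x\in X\cap I$. Then
\[
L|\Phi_c-\Phi_X|\le\frac r\beta\min\{4,\ 9^{-m}S^{1/2}\}.
\]
As $S\le U$, assumption (A2) holds with a fixed $K$ and with $\eta\to0$ as $L\to\infty$.

\emph{Verification of (A3).} Let $t=L^{-1/2}$. We take a convex combination of \eqref{BO} and $\Hch\ge S$, with weights $1-t$ and $t$, and use $|\theta|\le tS/2+1/(2t)$. This gives
\[
H\ge e_*+g_\lambda\ell\,\chi\{\theta\in J_c\}+tS/2-\delta L-C\sqrt L .
\]
Suppose that $|\Phi_c|\le1$. On $\G$, \eqref{vote} implies $\theta\in J_c$. Outside $\G$ we have $tS/2\ge g_\lambda\ell$. In both cases the right hand side is at least $E_0+g_\lambda\ell-\delta L-C\sqrt L$. By the choice of $\beta$, this exceeds $E$ by a fixed multiple of $L$.

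\emph{Verification of (A4).} If $\pm\Phi_c>\frac14$, then \eqref{vote} holds term by term, and some $x\in I$ has $\pm(\theta_x-c)>\gamma/4$. Hence $\pm(\theta-c)\ge\gamma(\frac14-9^{-m}S^{1/2})$. For $f$ as in (A4), \eqref{coercive} gives $\langle f,Sf\rangle\le CL$. Therefore $\pm(\langle f,\theta f\rangle-c)\ge\gamma/8\ge e^{-2L}$.

All constants are independent of $c$ and $V$. Let $D=\dim\Ran P$, so $D\le e^{C_2L}$, and take $A=C_2+3$. There are at most $3^L$ cuts with $|c|\le3^m+1$. Let $\ZZ$ be the union of their exceptional sets, which has measure at most $e^{-L}$, and let $s\notin\ZZ$. By \eqref{coercive},
\begin{equation}\label{outside}
\|(1-\chi_\G)P\|^2\le9^{-m}\|S^{1/2}P\|^2\le CL\,9^{-m}.
\end{equation}
By \eqref{vote}, on $\G$ the inequality $\theta\le c$ implies $\Phi_c\le\frac12$, and $\theta\ge c$ implies $\Phi_c\ge-\frac12$. So \eqref{oneside} shows that for each $j$ and each of these cuts
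\begin{equation}\label{eithercut}
\min\big\{\|\chi_\G\chi\{\theta\le c\}\psi_j\|,\ \|\chi_\G\chi\{\theta\ge c\}\psi_j\|\big\}\le e^{-AL}.
\end{equation}

Let $c=3^{-k}(n_j+\frac12)$ be the smallest cut for which the first norm in \eqref{eithercut} exceeds $e^{-AL}$. It exists and satisfies $|c|\le3^m+1$, because $\|\chi_\G\psi_j\|\ge\frac12$ and $|\theta|\le3^m$ on $\G$. We use \eqref{eithercut} at this cut and minimality at the preceding one, and obtain
\[
\|\chi_\G\chi\{\nn\ne n_j\}\psi_j\|\le2e^{-AL}.
\]
Let $B$ be the operator inside the norm in \eqref{main}. The Hilbert-Schmidt norm of $\chi_\G B$ is at most $4\sqrt D\,e^{-AL}\|F\|_\infty$. Also $\|(1-\chi_\G)B\|\le2\|F\|_\infty\|(1-\chi_\G)P\|$. With \eqref{outside} this proves \eqref{main}. The bounds \eqref{conseq} follow, since the sum in \eqref{main} commutes with $H$.
\end{proof}

\section{Local memory and failure of eigenstate thermalization}\label{sec:memory}

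The label was defined through $q_L$, but it also determines the mean positions of the first $k$ oscillators. By \eqref{theta}, $q_x=3^x\theta-\sum_{y>x}3^{x-y}\xi_y$. Young's inequality and $|3^k\theta-\nn|\le\frac12$ therefore give
\begin{equation}\label{readout}
\sum_{x=1}^k|q_x-3^{x-k}\nn|^2\le\tfrac12S+1 .
\end{equation}
Our second main result turns this into statements about bounded single-site observables. Part (a) says that Weyl operators with small argument keep their values forever. Part (b) says that these values form exponentially many different patterns at a given energy density.

\begin{thm}[Extensive Local Memory]\label{thm:ETH}
Under the assumptions of Theorem~\ref{thm:chain}, the following holds for large $L$ and $s\notin\ZZ$.

\emph{(a)} There is a constant $C$ such that for all $\alpha\in\R$ and all normalized $\psi\in\Ran P$
\[
\sup_{t\in\R}\ \frac1k\sum_{x=1}^k\big\|\big(\tau_t(e^{i\alpha q_x})-e^{i\alpha q_x}\big)\psi\big\|^2\le C\alpha^2+12e^{-2\mu L}.
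\]

\emph{(b)} Fix $\eps_1>0$ and $\delta_1>\delta$ with $\eps_1+\delta_1\le\eps$, and let $j=\lfloor\eps_1L\rfloor$. There is $\rho\in\N$, independent of $L$, such that the observables $B_i=\sin(2\pi3^{-\rho}q_{2i+\rho-1})$, $1\le i\le j$, have the following property. For at least half of all $\sigma\in\{-1,1\}^j$ there is a normalized eigenvector $\psi_\sigma$ of $H$, with eigenvalue within $\delta_1L$ of $E_0+\eps_1L$, such that
\begin{equation}\label{pattern}
\sum_{i=1}^j\sigma_i\langle\psi_\sigma,B_i\psi_\sigma\rangle\ge\frac j2 .
\end{equation}
The $\psi_\sigma$ have pairwise different labels.
\end{thm}

By \eqref{trial}, the ground state energy of $H$ is at most $E_0+\delta L+C$. If $\delta<\eps/3$ we can choose $\eps_1>\delta+\delta_1$, and then all $\psi_\sigma$ have positive energy density.

No thermal ensemble reproduces \eqref{pattern}. For any state $\varrho$, Hoeffding's inequality shows that $\sum_i\sigma_i\varrho(B_i)\ge j/4$ for at most $2^je^{-j/32}$ patterns $\sigma$. Thus all but an exponentially small fraction of the $\psi_\sigma$ differ from $\varrho$ by at least $j/4$ in a sum of $j$ single-site observables of norm one. This remains true if we allow a different ensemble for each energy interval of unit length.

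\begin{proof}
(a) Let $F_x(n)=\exp(i\alpha3^{x-k}n)$. By \eqref{readout} and \eqref{coercive},
\[
\sum_{x=1}^k\|(e^{i\alpha q_x}-F_x(\nn))\psi\|^2\le C\alpha^2L
\]
for every normalized $\psi\in\Ran P$. Apply this to $\psi$ and to $e^{-itH}\psi$, and use \eqref{conseq} for $F_x$.

(b) Note that $2j+\rho\le k$ for fixed $\rho$ and large $L$, as $\eps_1<g_\lambda$. For $\sigma\in\{-1,1\}^j$ define the integer configuration and the label
\[
q^\sigma_x=\sum_{i\le j,\ 2i\le x}\sigma_i3^{x-2i},\qquad n_\sigma=q_k^\sigma .
\]
The $n_\sigma$ are pairwise different, and $q_L^\sigma=3^{L-k}n_\sigma$. Let $\phi_\sigma(q)=\phi(q-q^\sigma)$, with $\phi$ from Lemma~\ref{lem:barrier}. On its support, $\nn=n_\sigma$ and $|\theta|\le1$.

The shift by $q^\sigma$ leaves the cosines unchanged and adds $\sigma_i$ to $\xi_{2i}$, so
\[
U(q+q^\sigma)=U(q)+j+2\sum_i\sigma_i\xi_{2i}(q).
\]
The average of $\|\sum_i\sigma_i\xi_{2i}\phi\|^2$ over $\sigma$ equals $\sum_i\|\xi_{2i}\phi\|^2\le CL$. By Markov's inequality and \eqref{trial}, at least half of all $\sigma$ satisfy
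\[
\|(H-E_0-\eps_1L)\phi_\sigma\|\le\delta L+C\sqrt L .
\]
Let $P'\le P$ be the spectral projection of $H$ for the interval of radius $\delta_1L$ around $E_0+\eps_1L$. For these $\sigma$ we have $\|(1-P')\phi_\sigma\|\le\delta/\delta_1+o(1)$, so $\|P'\phi_\sigma\|$ is bounded away from zero. If no basis vector in $\Ran P'$ had the label $n_\sigma$, then \eqref{main} would give $\|P'\phi_\sigma\|\le\|\chi\{\nn=n_\sigma\}P'\|\le e^{-\mu L}$. Hence there is a basis vector $\psi_\sigma\in\Ran P'$ with this label.

Let $\tilde F_i(n)=\sin(2\pi3^{2i-1-k}n)$. Modulo one, $3^{2i-1-k}n_\sigma$ differs from $\sigma_i/3$ by at most $\sum_{l\ge1}3^{-1-2l}=\frac1{24}$. Thus $\sigma_i\tilde F_i(n_\sigma)\ge\sin(3\pi/4)>0.7$. By \eqref{readout},
\[
\sum_{i=1}^j\|(B_i-\tilde F_i(\nn))\psi_\sigma\|^2\le C\,9^{-\rho}L .
\]
With \eqref{main} and Cauchy-Schwarz, the left hand side of \eqref{pattern} is at least $0.7j-je^{-\mu L}-C3^{-\rho}\sqrt{jL}$. It remains to choose $\rho$ large.
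\end{proof}

\section{A sharp threshold for the crystal}\label{sec:crystal}

Our third main result concerns $H=\Hcr+V+sM$. Let
\[
P=\chi_{(-\infty,\eps N]}(H),\qquad\Pi=\chi\{M>m_L\}.
\]
Given an orthonormal basis $\{\psi_j\}$ of $\Ran P$ consisting of eigenvectors, let $\tilde\Pi$ be the projection onto the span of those $\psi_j$ with $\|\Pi\psi_j\|^2>\frac12$. It commutes with $H$.

\begin{thm}[Mobility Edge for the Strain]\label{thm:crystal}
Let $\nu\ge2$, $a>0$ and $\eps>0$, and let $\eps_c$ be given by \eqref{epsc}.

\emph{(a)} Suppose that $\eps+\delta<\eps_c$, and let $V=V_L$ be any sequence of $(r,\delta)$-perturbations. For almost every $s\in[0,1]$ and any choice of the bases,
\begin{equation}\label{crystalloc}
\lim_{L\to\infty}\|\Pi P-\tilde\Pi\|=0,\qquad\lim_{L\to\infty}\ \sup_{t\in\R}\|(\tau_t(\Pi)-\Pi)P\|=0 .
\end{equation}
If also $\eps>C_\nu+\delta$, with $C_\nu$ from \eqref{epscbounds}, then $\tilde\Pi\ne0$ and $\tilde\Pi\ne P$ for large $L$.

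\emph{(b)} Suppose that $\eps>\eps_c$ and $V=0$, and let $\zeta>0$. There are $\gamma,t_0>0$ such that the following holds for infinitely many $L$. For every $m\in[-a,a]$ and $s\in[0,1]$ there is a normalized $\psi\in\Ran P$ with
\[
\|\chi\{M\le m-\gamma\}\psi\|\ge1-\zeta,\qquad\|\chi\{M\ge m+\gamma\}e^{-it_0LH}\psi\|\ge1-\zeta .
\]
\end{thm}

Below $\eps_c$, every eigenstate lies in one well and no state in the window ever changes its well. The perturbation may favor one well by an extensive amount. The other well is then a false vacuum which never decays. For $V=0$ the proof shows that the norms in \eqref{crystalloc} are $O(e^{-AN})$ for every $A$. Above $\eps_c$, every level of $M$ between the two phases is crossed in a time of order $L$. Part (b) shows that $\eps_c$ is the exact threshold for this order parameter. It does not assert thermalization above $\eps_c$.

We begin with some notation. Let $\bar x=(L-x_1,x_2,\dots,x_\nu)$ be the mirror image of $x$. Then
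\begin{equation}\label{pairs}
M=\sum_xw_xy_x,\qquad y_x=\frac{u_{x,1}-u_{\bar x,1}}L,\qquad w_x=\frac{L(x_1-L/2)}{2\Gamma},\qquad|w_x|\le\frac3N .
\end{equation}
Cauchy-Schwarz along each row gives $\sum_xy_x^2\le2S$, and so
\begin{equation}\label{Mbound}
M^2\le18S/N .
\end{equation}
From \eqref{crystal} we have $S+|u_0|^2\le C(U+N)$, with $C$ depending on $\nu$ and $a$. As the distance function is $1$-Lipschitz, we also have, for any two displacement fields $u$ and $v$,
\begin{equation}\label{lipU}
\big|\sqrt{U(u+v)}-\sqrt{U(u)}\big|\le\Big(\int|\nabla\bar v|^2+|v_0|^2\Big)^{1/2}.
\end{equation}
The translation by $v_x=(m'-m)x$ maps $\{M=m\}$ onto $\{M=m'\}$. Applying \eqref{lipU} to translated trial functions, we get
\begin{equation}\label{lipE}
\big|\sqrt{E_L(m)}-\sqrt{E_L(m')}\big|\le\sqrt{\nu N}\,|m-m'| .
\end{equation}

Finally, let $\hat w$ be the unit vector in configuration space with $Q:=\hat w\cdot u=\sqrt\Gamma M$, and let $p_Q=-i\partial_{\hat w}$. For $v=\hat w$ the right hand side of \eqref{lipU} is at most $(L^\nu/\Gamma+L^2/(4\Gamma))^{1/2}\le4/L$. Thus
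\begin{equation}\label{force}
|\partial_{\hat w}\sqrt U|\le4/L .
\end{equation}
Let $f_m$ be the normalized ground state on the hyperplane $\{M=m\}$, viewed as a function of the component $u_\perp\perp\hat w$. With $f_1$ as in the proof of Lemma~\ref{lem:barrier} and $v\ge0$, put
\[
\Psi_{m,v}=e^{iv\sqrt NQ}f_1(Q-m\sqrt\Gamma)f_m(u_\perp).
\]
On its support, \eqref{force} shows that $U$ differs from its value $U_m(u_\perp)$ on the hyperplane by at most $C(\sqrt{U_m}+1)$. For bounded $m$ and $v$ it follows that
\begin{equation}\label{packet}
\big\|(\Hcr+sM-E_L(m)-v^2N)\Psi_{m,v}\big\|\le C\sqrt N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}(a)]
We apply Proposition~\ref{prop:barrier} with $\Theta=M$ and $E=\eps N$. To bound $\int e^{-U/2}$, keep in $S$ only the bonds of a spanning tree and use their differences and $u_0$ as variables. Together with \eqref{Mbound} this gives (A1). In particular, by \eqref{coercive},
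\begin{equation}\label{Ubound}
\langle f,(U+N)f\rangle\le C_3N\qquad\text{if }\|f\|=1\text{ and }\langle f,Hf\rangle\le E+N .
\end{equation}

Choose $\gamma,t\in(0,1)$ so small that $3\sqrt\nu\gamma<\sqrt{\eps_c}$ and $(1-t)(\sqrt{\eps_c}-3\sqrt\nu\gamma)^2>\eps+\delta$. For a large integer $R$ let $T_R(y)=\max\{-R,\min\{y,R\}\}$ and
\[
M_R=\sum_xw_xT_R(y_x),\qquad\Phi=(M_R-m_L)/\gamma .
\]
Since $|y-T_R(y)|\le y^2/R$,
\begin{equation}\label{clip}
|M-M_R|\le\frac{6S}{RN}\le\frac{C_4(U+N)}{RN}.
\end{equation}
The constants $C_3$ and $C_4$ do not depend on $R$.

\emph{Verification of (A2).} We have $N|\nabla\Phi|^2\le36/(\gamma L)^2$. For $x\in X$ choose a site $x'\notin X$ within graph distance $r$ of $x$. Let $\Phi_X$ arise from $\Phi$ by replacing $u_x$ with $u_{x'}$ for all $x\in X$. At most $2r$ terms change, and
\[
N|\Phi-\Phi_X|\le\frac6\gamma\sum_{x\in X}\min\Big\{2R,\ \frac{|u_x-u_{x'}|}L\Big\}.
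\]
Now $|u_x-u_{x'}|^2$ is at most $r$ times the part of $S$ coming from bonds within distance $r$ of $x$. By \eqref{pert}, $\sum_X\|V_X\|N^2|\Phi-\Phi_X|^2\le CL^{-2}S$. For fixed $R$ this is (A2), with $\eta\to0$ as $L\to\infty$.

\emph{Verification of (A3).} We have $\Hcr\ge E_L(M)$ and $\Hcr\ge U$, and \eqref{Mbound} gives $|M|\le C+tU/2$ for large $L$. Hence
\[
H\ge(1-t)E_L(M)+tU/2-\delta N-C .
\]
Suppose that $|\Phi|\le1$. If $|M-m_L|\le2\gamma$, then \eqref{epsc} and \eqref{lipE} give $E_L(M)\ge(\sqrt{\eps_c}-3\sqrt\nu\gamma)^2N$ for large $L$. Otherwise \eqref{clip} gives $U+N\ge\gamma RN/C_4$. If $R$ is large, then in both cases the right hand side exceeds $\eps N$ by a fixed multiple of $N$.

\emph{Verification of (A4).} For $f$ as in (A4), \eqref{Ubound} and \eqref{clip} imply
\[
\pm(\langle f,Mf\rangle-m_L)\ge\gamma/4-C_3C_4/R\ge\gamma/8
\]
if $R$ is large.

By Proposition~\ref{prop:barrier} with $A>C_2$ and the Borel-Cantelli lemma, for almost every $s$ and every large $R$, the bound \eqref{oneside} holds for all large $L$. Let $\Pi_R=\chi\{\Phi>0\}$, and let $\tilde\Pi_R$ project onto the span of the $\psi_j$ with $\|\Pi_R\psi_j\|^2>\frac12$. Estimating Hilbert-Schmidt norms with \eqref{count}, we find that $\|\Pi_RP-\tilde\Pi_R\|$ and $\|\chi\{|\Phi|\le\frac12\}P\|$ are at most $e^{(C_2/2-A)N}$. Furthermore,
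\[
|\Pi-\Pi_R|\le\chi\{|\Phi|\le\tfrac12\}+\chi\{|M-M_R|\ge\gamma/2\}.
\]
With \eqref{Ubound} and \eqref{clip} this gives $\limsup_L\|(\Pi-\Pi_R)P\|\le(2C_3C_4/(\gamma R))^{1/2}$. In particular $\tilde\Pi_R=\tilde\Pi$ if $R$ and then $L$ are large. Letting $R\to\infty$ proves the first limit in \eqref{crystalloc}, and the second is a consequence. If $V=0$, no truncation is needed and we can take $M_R=M$, so that $\Pi_R=\Pi$.

Now let $\eps>C_\nu+\delta$. By \eqref{epscbounds} and \eqref{lipE}, $m_L$ stays a fixed distance away from $\pm a$. So $\Pi\Psi_{a,0}=\Psi_{a,0}$ and $\Pi\Psi_{-a,0}=0$ for large $L$. By \eqref{packet}, both states have mean energy at most $(C_\nu+\delta+o(1))N$. As $H\ge-CN$, Markov's inequality shows that $\|P\Psi_{\pm a,0}\|$ is bounded away from zero. By \eqref{crystalloc}, this rules out $\tilde\Pi=0$ and $\tilde\Pi=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}(b)]
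We take $L$ along a sequence on which $E_L(m_L)/N\to\eps_c$. Fix $v>0$ with $\eps_c+2v^2<\eps$. For a small $t_0$ put $\gamma=\sqrt3\,vt_0$, $m_0=m-2\gamma$ and $\Psi=\Psi_{m_0,v}$. By \eqref{lipE}, $E_L(m_0)\le(\eps_c+v^2)N$ if $t_0$ is small and $L$ is large. Thus \eqref{packet} gives $\|(1-P)\Psi\|\to0$. For large $L$, the state $\Psi$ is supported in $\{M\le m-\gamma\}$.

The Heisenberg equations read $\dot Q=2p_Q$ and $\dot p_Q=-\partial_{\hat w}U-s/\sqrt\Gamma$. By \eqref{force}, \eqref{coercive} and conservation of energy, the right hand side of the second equation, applied to $e^{-itH}\Psi$, has norm at most $C\sqrt N/L$ for all $t$. Integrating twice, we obtain for $t\ge0$
\[
\big\|\big(\tau_t(Q)-m_0\sqrt\Gamma-2v\sqrt N\,t\big)\Psi\big\|\le1+Ct+Ct^2\sqrt N/L ,
\]
with $C$ independent of $t_0$. Set $t=t_0L$ and divide by $\sqrt\Gamma$. Since $L\sqrt{N/\Gamma}\to\sqrt{12}$ and $2\sqrt{12}\,vt_0=4\gamma$,
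\[
\|(M-m-2\gamma)e^{-it_0LH}\Psi\|\le Ct_0^2+o(1).
\]
Therefore $\|\chi\{M<m+\gamma\}e^{-it_0LH}\Psi\|\le Ct_0/v+o(1)$. All bounds are uniform in $m$ and $s$. Choose $t_0$ so small that $Ct_0/v<\zeta/2$, and let $\psi=P\Psi/\|P\Psi\|$.
\end{proof}

\appendix

\section{The energy cost of shifting the phases}\label{app:phase}

Here we prove \eqref{phasecost}. We allow site dependent couplings $\vec\lambda\in[0,\infty)^{L-1}$ in \eqref{fiber} and write $\EE(\vec\lambda,b)$ for the ground state energy.

The operator $-\Delta_v+v\cdot hv$ has the normalized ground state $\Omega\propto\exp(-\frac12v\cdot h^{1/2}v)$, with some energy $e_0$. The measure $d\pi_0=\Omega^2dv$ is a centered Gaussian with covariance $\frac12h^{-1/2}\le\frac14$. After subtracting $e_0$ and conjugating with $\Omega$, the operator becomes $\mathcal L=-\Delta_v+2(h^{1/2}v)\cdot\nabla$. It generates a stationary centered Gaussian process $v(t)$.

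The first step is an instance of Ginibre's duplication argument \cite{Ginibre}, in the form used for shifted phases in \cite{MMP}.

\begin{lem}\label{lem:mono}
The difference $\EE(\vec\lambda,b)-\EE(\vec\lambda,0)$ is non-decreasing in each $\lambda_y$.
\end{lem}

\begin{proof}
By the Feynman-Kac formula and the positivity of ground states, the difference is the limit of $T^{-1}(\log Z_0-\log Z_b)$ as $T\to\infty$, where
\[
Z_b=\E\exp\Big(\sum_x\lambda_x\int_0^T\cos2\pi(v_x(t)+b_x)\,dt\Big).
\]
Let $v'$ be an independent copy of $v$. The processes $\omega=\pi(v'+v+b)$ and $\omega'=\pi(v'-v+b)$ are independent and have the same law. Moreover,
\begin{align*}
\cos2\pi v_x+\cos2\pi(v'_x+b_x)&=2\cos\omega_x\cos\omega'_x,\\
\cos2\pi v_x-\cos2\pi(v'_x+b_x)&=2\sin\omega_x\sin\omega'_x .
\end{align*}
Hence $Z_0Z_b\,\partial_{\lambda_y}(\log Z_0-\log Z_b)$ equals
\[
\E\Big[\int_0^T2\sin\omega_y(t)\sin\omega_y'(t)\,dt\ \exp\Big(2\sum_x\lambda_x\int_0^T\cos\omega_x(t')\cos\omega'_x(t')\,dt'\Big)\Big].
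\]
Expand the exponential. Each term is a non-negative multiple of an integral of
\[
\Big(\E\Big[\sin\omega_y(t)\prod_i\cos\omega_{x_i}(t_i)\Big]\Big)^2 ,
\]
so the derivative is non-negative.
\end{proof}

Let $B=\{x:\cos2\pi b_x\le0\}$ and $\lambda'=\min\{\lambda,10^{-3}\}$. By Lemma~\ref{lem:mono} it suffices to bound the difference for $\vec\lambda=\lambda'\chi_B$. We have $\int\cos2\pi(v_x+b_x)\,d\pi_0=\kappa_x\cos2\pi b_x$ with $\kappa_x\ge e^{-\pi^2/2}$. Using $\Omega$ as a trial state gives
\begin{equation}\label{upper}
\EE(\vec\lambda,0)\le e_0+\lambda'|B|-\lambda'e^{-\pi^2/2}|B| .
\end{equation}

For the lower bound let $F=-\sum_{x\in B}\cos2\pi(v_x+b_x)$. Its mean $\bar F$ under $\pi_0$ is non-negative, and $|\nabla F|\le2\pi|B|^{1/2}$. Since $2h^{1/2}\ge4$, Mehler's formula gives $|\nabla e^{-t\mathcal L}F|\le2\pi|B|^{1/2}e^{-4t}$. Thus $G=\int_0^\infty e^{-t\mathcal L}(F-\bar F)\,dt$ solves $\mathcal LG=F-\bar F$, and $|\nabla G|\le\frac\pi2|B|^{1/2}$. For real $f\in C_c^\infty$ with $\int f^2d\pi_0=1$, integration by parts yields
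\[
\int\big(|\nabla f|^2+\lambda'Ff^2\big)d\pi_0\ge\int\big(|\nabla f|^2+2\lambda'f\,\nabla f\cdot\nabla G\big)d\pi_0\ge-\frac{\pi^2}4\lambda'^2|B| .
\]
So $\EE(\vec\lambda,b)\ge e_0+\lambda'|B|-\frac{\pi^2}4\lambda'^2|B|$. Subtracting \eqref{upper}, we arrive at
\[
\EE(\vec\lambda,b)-\EE(\vec\lambda,0)\ge\lambda'|B|\Big(e^{-\pi^2/2}-\frac{\pi^2}4\lambda'\Big)\ge\frac{\lambda'|B|}{250},
\]
which is \eqref{phasecost}.

\section{Rigidity of the two phases}\label{app:rigid}

The following estimate is a linear counterpart of the two-well rigidity in \cite{CM}. It implies \eqref{epscbounds}. It also shows that the sign of $M$ is visible in the local strains when $U\ll a^2N$.

\begin{lem}\label{lem:rigid}
There are $c_\nu,C_\nu>0$, depending only on $\nu\ge2$, such that for all $u$ and $m$
\begin{gather}
N(|M|-a)^2+\int|\nabla\bar u-a\sgn(M)\idty|^2\le C_\nu U,\label{rigid}\\
c_\nu(|m|-a)^2N\le E_L(m)\le C_\nu\big(1+(|m|-a)^2\big)N .\label{Ebounds}
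\end{gather}
Here $\sgn(0)=1$.
\end{lem}

\begin{proof}
We use the Ne\v cas inequality on the cube $\mathcal C=(0,L)^\nu$, see e.g.\ \cite[Section I.2]{GR}. It states that for $f\in L^2(\mathcal C)$ with mean $\bar f$,
\[
\|f-\bar f\|_2\le C\sup\Big\{\Big|\int f\,\mathrm{div}\,w\Big|:\ w\in C_c^\infty(\mathcal C;\R^\nu),\ \|\nabla w\|_2\le1\Big\}.
\]
By scaling, $C$ does not depend on $L$.

Write $\nabla\bar u=a\sigma\idty+e$, where $\sigma(z)\in\{-1,1\}$ selects the nearest well. Then $\|e\|_2^2\le U$. For $i\ne j$ we have $\partial_j\bar u_j=a\sigma+e_{jj}$ and $\partial_i\bar u_j=e_{ji}$. Two integrations by parts give
\[
a\int\sigma\,\partial_iw_i=\int\partial_j\bar u_j\,\partial_iw_i-\int e_{jj}\,\partial_iw_i=\int e_{ji}\,\partial_jw_i-\int e_{jj}\,\partial_iw_i .
\]
For each $i$ we choose some $j\ne i$ and sum over $i$. The Ne\v cas inequality yields
\[
a^2L^\nu(1-\bar\sigma^2)=a^2\|\sigma-\bar\sigma\|_2^2\le CU ,
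\]
and hence $\int|\nabla\bar u-a\bar\sigma\idty|^2\le CU$. Applying \eqref{Mbound} to the field $u_x-a\bar\sigma x$, we get $N(M-a\bar\sigma)^2\le CU$. Since $(1-|\bar\sigma|)^2\le1-\bar\sigma^2$, it follows that $N(|M|-a)^2\le CU$. Also $|a\bar\sigma-a\sgn(M)|\le|a\bar\sigma-M|+\big||M|-a\big|$. This proves \eqref{rigid}, and with it the lower bound in \eqref{Ebounds}.

For the upper bound take a standard Gaussian on the hyperplane $\{M=m\}$, centered at $u_x=mx$. Its kinetic energy is at most $CN$. At the center $U=\nu L^\nu(|m|-a)^2$, and by \eqref{lipU} the expectation of $U$ is at most $2\nu L^\nu(|m|-a)^2+CN$.
\end{proof}

\end{document}
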